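\documentclass[10pt]{amsart}
\usepackage{amssymb}

\def\zz{{\mathbb Z}} \def\qq{{\mathbb Q}} \def\rr{{\mathbb R}}
\def\cc{{\mathbb C}} \def\kk{{\mathbb K}} \def\ee{{\mathbb E}}
\def\VV{{\mathcal V}} \def\LL{{\mathcal L}} \def\PP{{\mathcal P}}
\def\OO{{\mathcal O}} \def\ZZ{{\mathcal Z}} \def\UU{{\mathcal U}}
\def\e{{\bf e}} \def\pp{{\mathfrak p}}
\def\la{\langle} \def\ra{\rangle}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\step}[2]{\medskip\noindent{\bf\em #1} (#2).}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem*{rigidity}{Rigidity Lemma}
\newtheorem*{lp}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Recovering a lattice interaction from its free energy]
{Recovering a lattice interaction from its free energy via Frobenius congruences:\\
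finite-range potentials in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a finite set and let $\phi$ be a finite-range interaction on $A^{\zz^d}$, $d\geq 1$.
We prove that only finitely many interactions of a given range have the same free energy as $\phi$, as a function of the temperature, and that their number is bounded independently of $\phi$.
In fact, equality of free energies is a finite union of rational linear relations.
Among nearest-neighbour interactions, and for $d\geq2$ among all interactions supported on a large cube, the free energy determines $\phi$ up to a relabelling of the spins and a symmetry of the lattice, unless $\phi$ lies on one of finitely many hyperplanes.
This extends to every dimension the one-dimensional theorems of Pollicott and Weiss.
Transfer matrices are replaced by the integrality of the high-temperature expansion and Chebotarev's theorem.
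We also show that for $d\geq 2$ equality of free energies is undecidable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Equilibrium statistical mechanics turns a microscopic interaction into a few macroscopic functions, and it is natural to ask how much is lost on the way. A Gibbs state loses nothing, since it determines the interaction up to physical equivalence \cite{GR}. The free energy, which is a single function of the temperature, seems to retain far less. We show that for finite-range interactions on $\zz^d$ it retains almost everything.

Let $A$ be a finite set and let $\phi:A^{\zz^d}\to\rr$ depend on finitely many spins. We write $P(\phi)$ for its pressure, so that the free energy at inverse temperature $\beta$ is $-P(\beta\phi)/\beta$. This function does not change if one adds a coboundary to $\phi$, permutes the spin values, or applies a symmetry of the lattice.

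\begin{question}\label{question}
Among the interactions of a given range, how many can have the same free energy as $\phi$? For a typical $\phi$, do they all come from the operations just listed?
\end{question}

Pollicott and Weiss \cite{PW} raised this inverse problem under the title ``Can you hear the shape of a potential?'' and solved it in dimension one. They showed that the ambiguity is always finite, and that typically there is none beyond the natural equivalences. In dimension one $e^{P}$ is an eigenvalue of a finite matrix, hence an algebraic function of the Boltzmann weights. For $d\geq2$ there is no such description. Even for nearest-neighbour models the pressure is in general not known in closed form, and it may have phase transitions.

We answer Question \ref{question} in every dimension. Theorem \ref{finite} gives a finite ambiguity for {\em every} finite-range interaction. Theorem \ref{generic} gives uniqueness up to the natural symmetries outside finitely many hyperplanes, for nearest-neighbour interactions and for interactions on large cubes. Both theorems use the free energy only at high temperature.

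Informally, the argument is as follows. Write $\phi=a_1u_1+\dots+a_ku_k$, where the $u_j$ are integer-valued and the couplings $a_j$ are linearly independent over $\qq$. The free energy is the restriction to a single line of the $k$-variable function $P(t_1u_1+\dots+t_ku_k)$. An analytic function is certainly not determined by its values on a line. However, in the variables $e^{t_j}-1$, the Taylor coefficients of $e^P$ are integers divided by powers of $|A|$. The series can therefore be reduced modulo almost every prime. Modulo $p$, the Frobenius map carries the line to other lines, and by letting $p$ vary we recover the series in all $k$ variables. Thus every coincidence between two free energies belongs to a linear family of coincidences. What remains is to find the linear symmetries of the pressure, and for this its first few Taylor coefficients suffice.

\bigskip

\noindent{\bf Scope of the article}.
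Section \ref{setup} fixes the notation, and Section \ref{reduc} establishes the integrality property. The main theorems are stated in Section \ref{main}. Theorem \ref{finite} is deduced in Section \ref{mainproof} from a ``Rigidity Lemma'', which is proved in Section \ref{rigproof}. The three examples of Section \ref{examples} mark the limits of the theorems; the last one gives the undecidability result. Theorem \ref{generic} is proved for cubes in Section \ref{cubes}, using three lemmas collected in Section \ref{aux}, and for nearest-neighbour interactions in Appendix \ref{nn}.

\section{Setting and Generalities}\label{setup}

\subsection{Pressure and Cumulants}

Let $q=|A|\geq2$. The shifts of $A^{\zz^d}$ are $(\sigma^x\omega)_y=\omega_{x+y}$, the unit vectors of $\zz^d$ are $\e_1,\dots,\e_d$, and $\ee$ denotes expectation under the uniform product measure. A {\em potential} is a real function of finitely many spins. For a finite set $D\subset\zz^d$ let $S_D\phi=\sum_{x\in D}\phi\circ\sigma^x$. The pressure is
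\[
P(\phi)=\log q+\lim_{n\to\infty}n^{-d}\log\ee\exp\big(S_{\{1,\dots,n\}^d}\,\phi\big).
\]
Writing $\cum$ for the joint cumulant under $\ee$, we put
\[
\kappa_n(f_1,\dots,f_n)=\sum_{x_2,\dots,x_n\in\zz^d}\cum\big(f_1,f_2\circ\sigma^{x_2},\dots,f_n\circ\sigma^{x_n}\big),
\qquad \kappa_n(f)=\kappa_n(f,\dots,f).
\]
The sum is finite, because a cumulant vanishes when its arguments split into two independent groups. Each $\kappa_n$ is a symmetric multilinear form, and we extend it multilinearly to complex arguments. Define the formal series
\[
\PP(f)=\sum_{n\geq1}\frac{\kappa_n(f)}{n!}.
\]
By the classical high-temperature expansion (see \cite{Israel} or \cite[Chapter V]{Simon}), for every potential $\phi$ and all small $|\beta|$ the series $\PP(\beta\phi)$ converges to $P(\beta\phi)-\log q$. This is the only analytic fact about the pressure that we need.

\subsection{Cohomology and Interactions}

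Call a potential {\em trivial} if it is a constant plus a finite sum of terms $g-g\circ\sigma^x$, where the $g$ are potentials. An {\em interaction} is a potential modulo trivial ones. We denote the space of interactions by $\VV$. For $n\geq2$ the form $\kappa_n$ vanishes as soon as one argument is trivial, so it is defined on $\VV$.

Let $H$ be the space of mean-zero functions on $A$. For a finite set $S\subset\zz^d$, let $H_S$ be the span of the products $\prod_{x\in S}h_x(\omega_x)$ with $h_x\in H$; in particular $H_\emptyset$ consists of the constants. These spaces are mutually orthogonal, and every potential has a unique finite expansion $f=\sum_Sf^S$ with $f^S\in H_S$. For $S\neq\emptyset$ put
\[
f_S=\sum_{x\in\zz^d}(f\circ\sigma^x)^S\in H_S ,\qquad\text{so that}\qquad f_{S+x}=f_S\circ\sigma^x .
\]
We write $\sum_{[S]}$ for a sum over one representative of each translation class of nonempty finite sets. All the $f_S$ vanish when $f$ is trivial, and $f-\sum_{[S]}f_S$ is always trivial. Therefore $\VV$ is identified with $\bigoplus_{[S]}H_S$. Since no nonempty finite set is invariant under a nonzero translation,
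\begin{equation}\label{kappa2}
\kappa_2(f,g)=\sum_{[S]}\ee[f_Sg_S]=\sum_{S\neq\emptyset}\ee[f_S\,g^S].
\end{equation}
In particular $\kappa_2$ is a scalar product on $\VV$. We also denote it by $\la\cdot,\cdot\ra$.

\subsection{Rational Families and Natural Symmetries}

An interaction is {\em rational} if it is represented by a $\qq$-valued potential. The projections $f\mapsto f^S$ preserve $\qq$-valued functions, so the rational interactions form a $\qq$-structure on $\VV$. A subspace is rational if it is spanned by rational vectors, and a linear map is rational if its graph is. A {\em rational family} is a finite-dimensional rational subspace $V\subset\VV$. The two main examples are:
\begin{itemize}
\item the family $V_r$ of all interactions represented by a function of the spins in the cube $\{1,\dots,r\}^d$;
\item the family $V_{\rm nn}$ of nearest-neighbour interactions, which are represented by the potentials $h(\omega_0)+\sum_{i=1}^dJ_i(\omega_0,\omega_{\e_i})$ with arbitrary functions $h$ and $J_i$.
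\end{itemize}
Every interaction belongs to $V_r$ for all large $r$.

A {\em natural symmetry} is a map of $\VV$ induced by a permutation of $A$, applied at all sites, together with a signed permutation of the coordinates of $\zz^d$. Natural symmetries preserve $V_r$, $V_{\rm nn}$, all the $\kappa_n$, and the pressure at every temperature.

\section{Preparatory Results and Reduction of the Problem}\label{reduc}

\subsection{Thermal Equivalence}

\begin{definition}
Two interactions are {\em thermally equivalent}, written $\phi\approx\psi$, if $\kappa_n(\phi)=\kappa_n(\psi)$ for all $n\geq2$. For a rational family $V$, let $G(V)$ be the group of linear maps $L:V\to V$ such that $L\phi\approx\phi$ for all $\phi\in V$.
\end{definition}

Thermal equivalence means that the specific heats $\beta^2\partial_\beta^2P(\beta\phi)$ and $\beta^2\partial_\beta^2P(\beta\psi)$ agree for small $\beta$. It holds whenever the two free energies agree, even if they do so only along a sequence $\beta\to0$. By polarization, the elements of $G(V)$ preserve the multilinear forms $\kappa_n$; in particular they are orthogonal. It is thus enough to answer the following.

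\begin{question}[Algebraic form of Question \ref{question}]
What are the classes of the relation $\approx$ on a rational family $V$, and what is the group $G(V)$?
\end{question}

\subsection{Integrality of the High-Temperature Expansion}

The next proposition is a form of the finite cluster method used to compute series expansions \cite{dNE}. For $t=(t_1,\dots,t_k)$ we write $e^t-1=(e^{t_1}-1,\dots,e^{t_k}-1)$.

\begin{proposition}[Integrality]\label{integrality}
Let $u_1,\dots,u_k$ be integer-valued potentials. There is a series $Z_u\in\zz[1/q][[y_1,\dots,y_k]]$ such that, as formal series in $t$,
\[
\exp\PP(t_1u_1+\dots+t_ku_k)=Z_u(e^t-1).
\]
\end{proposition}

\begin{proof}
Put $f=\sum_jt_ju_j$ and $y=e^t-1$. This formal change of variables preserves the order of vanishing at the origin. Let $\UU$ be the multiplicative group of series in $\zz[1/q][[y]]$ with constant term $1$. For every finite $D\subset\zz^d$,
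\[
Z_D:=\ee\,e^{S_Df}=\ee\prod_j(1+y_j)^{S_Du_j}\in\UU,
\qquad
Y_D:=\prod_{D'\subset D}Z_{D'}^{(-1)^{|D\setminus D'|}}\in\UU .
\]
By the definition of cumulants,
\[
\log Z_D=\sum_{n\geq1}\frac1{n!}\sum_{x_1,\dots,x_n\in D}\cum(f\circ\sigma^{x_1},\dots,f\circ\sigma^{x_n}).
\]
By M\"obius inversion, $\log Y_D$ is the same sum restricted to the tuples with $\{x_1,\dots,x_n\}=D$. The sum defining $\kappa_n(f)$ contains one tuple from each translation class, so $\PP(f)=\sum_{[D]}\log Y_D$. Only finitely many classes $[D]$ contribute up to any given order. Hence the product $Z_u=\prod_{[D]}Y_D$ converges formally in $\UU$ and equals $\exp\PP(f)$.
\end{proof}

\section{Main Theorems}\label{main}

\subsection{Finite Ambiguity for Every Interaction}

\begin{theorem}\label{finite}
Let $d\geq1$, $q\geq2$, and let $V$ be a rational family. There are finitely many rational subspaces $W_1,\dots,W_N\subset V$ and rational linear isometries $L_j:W_j\to V$ such that, for $\phi,\psi\in V$,
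\[
\phi\approx\psi\quad\Longleftrightarrow\quad\phi\in W_j\ \text{ and }\ \psi=L_j\phi\ \text{ for some } j.
\]
Consequently:
\begin{enumerate}
\item every $\phi\in V$ is thermally equivalent to at most $N$ elements of $V$, and a continuous path in $V$ along which the free energy does not change is constant;
\item the group $G(V)$ is finite;
\item if $\phi$ lies outside a certain finite union of rational hyperplanes of $V$, then the elements of $V$ thermally equivalent to $\phi$ are exactly the $L\phi$ with $L\in G(V)$.
\end{enumerate}
\end{theorem}

The condition in (3) holds in particular when the coordinates of $\phi$ in a rational basis of $V$ are linearly independent over $\qq$.

\subsection{Uniqueness for Typical Interactions}

\begin{theorem}\label{generic}
Assume that one of the following holds:
\begin{itemize}
\item[(a)] $V=V_{\rm nn}$, with any $d\geq1$ and $q\geq2$;
\item[(b)] $V=V_r$, with $d\geq2$ and
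\begin{equation}\label{large}
q^{(r-1)^{d-1}}>(2d+1)\,4^d .
\end{equation}
\end{itemize}
Then $G(V)$ consists of the natural symmetries. Hence, for $\phi$ outside finitely many rational hyperplanes of $V$, every $\psi\in V$ which has the same free energy as $\phi$ at high temperature is the image of $\phi$ under a natural symmetry.
\end{theorem}

For each $d\geq2$, condition \eqref{large} excludes only finitely many pairs $(q,r)$ with $r\geq2$. On $\zz^2$ it holds for every alphabet once $r\geq8$. For the excluded pairs Theorem \ref{finite} still applies, but we do not identify the finite group $G(V_r)$.

\subsection{Comparison with Previous Results}

For $d=1$, finite ambiguity, deformation rigidity and typical uniqueness are due to Pollicott and Weiss \cite{PW}. Closely related one-dimensional questions have been studied under the name of multifractal rigidity \cite{BPS,Nakagawa}. We know of no earlier result of this kind for $d\geq2$.

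The idea of treating the exponentials of rationally independent couplings as independent variables is standard in the theory of Markov chains \cite{MT}. There it is justified by the fact that the characteristic polynomial of the transfer matrix has finitely many terms. Here we must deal with an infinite series, and this is the purpose of the Rigidity Lemma below. That lemma is in the spirit of Kronecker's theorem, according to which an algebraic number that is rational modulo almost all primes is rational. It is also akin to the rigidity theorems for formal tori over a fixed prime \cite{Chai,Serban}, and rigidity with a varying prime is the subject of the recent preprint \cite{VP}. We give a complete proof of the lemma and claim no priority for it.

The proof of Theorem \ref{generic}(b) uses two existing tools: the alternating sum over boxes of Kikuchi's cluster variation method \cite{Kikuchi}, and a uniqueness theorem for tensor decompositions due to Lovitz and Petrov \cite{LP}.

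\section{The Rigidity Lemma: Proof of Theorem \ref{finite}}\label{mainproof}

\begin{rigidity}
Let $\Phi\in\zz[1/q][[y_1,\dots,y_k]]$, and let $a_1,\dots,a_k\in\cc$ be linearly independent over $\qq$. If
\[
\Phi(e^{a_1\beta}-1,\dots,e^{a_k\beta}-1)=0\quad\text{in }\cc[[\beta]],
\]
then $\Phi=0$.
\end{rigidity}

We take this lemma for granted until Section \ref{rigproof}. Let $V_\cc$ be the complexification of $V$, and consider the Zariski closed set
\[
\ZZ=\{(\phi,\psi)\in V_\cc\times V_\cc:\ \kappa_n(\phi)=\kappa_n(\psi)\text{ for all }n\geq2\}.
\]

\step{Step 1}{Every point of $\ZZ$ lies on a rational subspace contained in $\ZZ$}
Let $(\phi,\psi)$ be a nonzero point of $\ZZ$. Take its coordinates in a rational basis, and let $a_1,\dots,a_k$ be a basis of the $\qq$-vector space they span. Then
\[
\phi=\sum_ja_ju_j,\qquad\psi=\sum_ja_jv_j
\]
with rational $u_j,v_j\in V$. Represent $u_j$ and $v_j$ by $\qq$-valued potentials of mean zero. After dividing the $a_j$ by a common integer, we may assume that these potentials are integer-valued.

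Since the means vanish, $\PP(\beta\phi)=\PP(\beta\psi)$ in $\cc[[\beta]]$. By Proposition \ref{integrality}, the series $\Phi=Z_u-Z_v$ satisfies the hypotheses of the Rigidity Lemma. Thus $Z_u=Z_v$, which means that
\[
\kappa_n\Big(\sum_jt_ju_j\Big)=\kappa_n\Big(\sum_jt_jv_j\Big)\qquad\text{for all } n\geq2,\ t\in\cc^k .
\]
So the complex span of the vectors $(u_j,v_j)$ is contained in $\ZZ$, and it contains $(\phi,\psi)$.

\step{Step 2}{Finitely many subspaces suffice}
There are countably many rational subspaces, and an irreducible complex variety is not a countable union of proper closed subvarieties. By Step 1, each irreducible component of $\ZZ$ therefore lies in a rational subspace contained in $\ZZ$. By maximality it equals that subspace. Since $\ZZ$ has finitely many components, its set of real points is a finite union of rational subspaces $\Gamma_1,\dots,\Gamma_N$ of $V\times V$.

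\step{Final Step}{The subspaces are graphs}
On $\Gamma_j$ we have $\kappa_2(\phi)=\kappa_2(\psi)$, and $\kappa_2$ is positive definite. Hence $\Gamma_j$ is the graph of a rational isometry $L_j$, defined on the projection $W_j$ of $\Gamma_j$ to the first factor. This proves the main assertion and (1).

If $W_j=V$, then $L_j\in G(V)$. Conversely, the graph of any $L\in G(V)$ is a linear subspace of $\bigcup_j\Gamma_j$, so it lies in one $\Gamma_j$, and then $L=L_j$. This gives (2). For (3), choose for each $W_j\neq V$ a rational hyperplane containing it. \qed

\section{Examples}\label{examples}

\subsection{An Example with an Exceptional Hyperplane}

For $A=\{-1,1\}$, the family $V_{\rm nn}$ consists of the Ising interactions $h\omega_0+\sum_iJ_i\omega_0\omega_{\e_i}$ with real $h$ and $J_i$. By Theorem \ref{generic}, if $h,J_1,\dots,J_d$ are linearly independent over $\qq$, then the free energy determines $|h|$ and the unordered list of the $J_i$ within this family.

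On the hyperplane $h=0$ this fails. Flipping the spins at the sites with $x_i$ odd changes $J_i$ into $-J_i$ and leaves the pressure unchanged. The exceptional set in Theorem \ref{generic} can therefore not be dropped.

\subsection{An Example with Unbounded Range}

For a potential $\phi$ and an integer $k\geq1$, let $\phi^{(k)}(\omega)=\phi\big((\omega_{kx})_{x\in\zz^d}\big)$. Only translations in $k\zz^d$ contribute to $\kappa_n(\phi^{(k)})$, so $\phi^{(k)}\approx\phi$. These interactions are pairwise distinct as soon as $\phi_S\neq0$ for some $S$ with $|S|\geq2$. So a bound on the range is necessary in both theorems.

\subsection{An Example Encoding a Tiling Problem}

\begin{proposition}[Undecidability]
Let $d\geq2$. No algorithm decides, given $A$ and two integer-valued potentials on $A^{\zz^d}$, whether they are thermally equivalent. The same holds for equality of their free energies at all temperatures. In particular, the list $(W_j,L_j)$ of Theorem \ref{finite} for $V_r$ cannot be computed from $q$ and $r$.
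\end{proposition}

\begin{proof}
By stacking independent planes we may assume that $d=2$. Consider a finite set of Wang tiles containing a blank tile, whose four sides have the blank colour. Kari \cite{Kari} proved that it is undecidable whether there is a valid tiling of the plane in which the set of non-blank positions is finite and nonempty.

Let $T\geq1$ be the number of non-blank tiles. Encode the colours by distinct subsets $c\subset\{1,\dots,m\}$, the blank colour by $\emptyset$, and put $\chi_c(\xi)=\prod_{j\in c}\xi_j$ for $\xi\in\{\pm1\}^m$. The spin at $x$ will be a triple
\[
(\xi_x,\zeta_x,k_x)\in A:=\{\pm1\}^m\times\{\pm1\}^m\times\{1,\dots,2T\}.
\]
Summing over the non-blank tiles $\tau$, with west, east, south and north colours $\tau_W,\tau_E,\tau_S,\tau_N$, define
\[
g=\sum_\tau\chi_{\tau_W}(\xi_0)\,\chi_{\tau_E}(\xi_{\e_1})\,\chi_{\tau_S}(\zeta_0)\,\chi_{\tau_N}(\zeta_{\e_2})\in\{-T,\dots,T\}.
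\]
Let $\phi=1$ if $k_0\leq T+g$, and $\phi=-1$ otherwise. Let $\psi=1$ if $k_0\leq T$, and $\psi=-1$ otherwise. Clearly $P(\beta\psi)=\log q+\log\cosh\beta$.

Given all the $\xi_x$ and $\zeta_x$, the variables $\phi\circ\sigma^x$ are independent, with means $g\circ\sigma^x/T$. The $\chi_c$ are orthonormal and $\chi_\emptyset=1$. It follows that $\ee\prod_{x\in S}\phi\circ\sigma^x=T^{-|S|}\nu(S)$, where $\nu(S)$ is the number of valid tilings whose set of non-blank positions is $S$. Since $e^{\beta\phi}=\cosh\beta\,(1+\phi\tanh\beta)$,
\[
\ee\,e^{\beta S_D\phi}=(\cosh\beta)^{|D|}\sum_{S\subset D}\nu(S)\Big(\frac{\tanh\beta}{T}\Big)^{|S|}.
\]

If $\nu(S)=0$ for all finite $S\neq\emptyset$, then $P(\beta\phi)=P(\beta\psi)$ for all $\beta$. Otherwise, take a finite $S\neq\emptyset$ with $\nu(S)>0$ and an $\ell\times\ell$ square containing it in its interior. Cut a large square into $\ell\times\ell$ squares, and in each of them either place a copy of one such tiling or leave it blank. This gives, for all $\beta>0$,
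\[
P(\beta\phi)-P(\beta\psi)\geq\ell^{-2}\log\big(1+(T^{-1}\tanh\beta)^{|S|}\big)>0 .
\]
A single non-blank tile cannot be surrounded by blank ones, so $\ee\phi=0=\ee\psi$. The strict inequality therefore implies $\phi\not\approx\psi$.
\end{proof}

\section{Proof of the Rigidity Lemma}\label{rigproof}

\step{First Step}{A linear functional and its congruences}
For a polynomial $R\in\cc[X_1,\dots,X_k]$, define
\[
\LL(R)=R(\partial_{t_1},\dots,\partial_{t_k})\,\Phi(e^t-1)\big|_{t=0}.
\]
In the variables $y=e^t-1$ we have $\partial_{t_j}=(1+y_j)\partial_{y_j}$, whence $\binom{\partial_{t_j}}{m}=(1+y_j)^m\partial_{y_j}^m/m!$. Therefore
\begin{equation}\label{coefficients}
\LL\Big(\prod_j\binom{X_j}{m_j}\Big)=\text{the coefficient of }y_1^{m_1}\cdots y_k^{m_k}\text{ in }\Phi .
\end{equation}
A polynomial which is integer-valued on $\zz^k$ is an integer combination of these products of binomials, so $\LL$ sends it into $\zz[1/q]$. For a prime $p$, the polynomial $(X_j^p-X_j)/p$ is integer-valued. We conclude that
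\begin{equation}\label{kummer}
\LL(R)\in\zz[1/q]\quad\text{and}\quad\LL\big((X_j^p-X_j)R\big)\in p\,\zz[1/q]\qquad\text{for all }R\in\zz[X].
\end{equation}

Call $v\in\cc^k$ {\em null} if $\LL\big((v\cdot X)^n\big)=0$ for all $n\geq0$. The hypothesis of the lemma says that $a=(a_1,\dots,a_k)$ is null. By \eqref{coefficients}, we have to prove that $\LL=0$.

\step{Second Step}{Reduction to algebraic numbers}
Being null is a system of polynomial equations with rational coefficients. Hence the image of $a$ under any $\qq$-algebra homomorphism from $B=\qq[a_1,\dots,a_k]$ to $\overline\qq$ is null. We construct such a homomorphism which keeps the $a_j$ linearly independent over $\qq$.

By Noether normalization, $B$ is finite over a polynomial subring $B_0=\qq[s_1,\dots,s_m]$. Let ${\rm Nm}$ be the norm of the corresponding extension of fraction fields, and let $c\in\qq^k\setminus\{0\}$. The element $c\cdot a$ is nonzero and integral over the integrally closed ring $B_0$. Its characteristic polynomial thus has coefficients in $B_0$. It follows that ${\rm Nm}(c\cdot a)$ is a nonzero element of $B_0$, and that it is divisible by $c\cdot a$ in $B$.

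The function $c\mapsto{\rm Nm}(c\cdot a)$ is a polynomial in $c$ with coefficients in the fraction field of $B_0$. Its values therefore span a finite-dimensional $\qq$-vector space, and their degrees in $s$ are bounded by some $\delta$. Choose algebraic numbers $\bar s_1,\dots,\bar s_m$, each of degree greater than $\delta$ over the field generated by the preceding ones. No nonzero rational polynomial of degree at most $\delta$ vanishes at $\bar s$. Since $B$ is integral over $B_0$, evaluation at $\bar s$ extends to a homomorphism $B\to\overline\qq$. It does not annihilate any ${\rm Nm}(c\cdot a)$ with $c\neq0$, and so it does not annihilate $c\cdot a$.

We may thus assume that the $a_j$ lie in a finite Galois extension $\kk$ of $\qq$. Let $\OO$ be its ring of integers.

\step{Third Step}{Frobenius}
Among the $\kk$-subspaces of $\kk^k$ which contain $a$ and consist of null vectors, choose one, $W$, of maximal dimension. The line $\kk a$ shows that there are such subspaces. Fix $\gamma\in{\rm Gal}(\kk/\qq)$. We claim that $\gamma W=W$.

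Let $v,w\in W\cap\OO^k$. All the $\kk$-linear combinations of $v$ and $w$ are null, so
\begin{equation}\label{mixed}
\LL\big((v\cdot X)^n(w\cdot X)^m\big)=0\qquad\text{for all }n,m\geq0.
\end{equation}
By Chebotarev's theorem \cite[Chapter VII, \S13]{Neukirch}, there are infinitely many primes $p\nmid q$ lying under a prime ideal $\pp$ of $\OO$ such that $z^p\equiv\gamma z\pmod\pp$ for all $z\in\OO$. Let $\mathcal I_\pp$ be the ideal of $\OO[X]$ generated by $\pp$ and the polynomials $X_j^p-X_j$. By \eqref{kummer}, $\LL(\mathcal I_\pp)\subset\pp\,\OO[1/q]$. Moreover
\[
(w\cdot X)^p\equiv\sum_jw_j^pX_j^p\equiv\gamma w\cdot X\pmod{\mathcal I_\pp}.
\]
Using \eqref{mixed} with $pm$ in place of $m$, we obtain
\[
\LL\big((v\cdot X)^n(\gamma w\cdot X)^m\big)\in\pp\,\OO[1/q].
\]
The left-hand side does not depend on $\pp$. It belongs to infinitely many prime ideals of the Dedekind ring $\OO[1/q]$, so it is zero. Hence $v+\gamma w$ is null. After clearing denominators, we see that every vector of $W+\gamma W$ is null. The claim follows from the maximality of $W$.

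\step{Last Step}{Descent}
A subspace of $\kk^k$ which is stable under the Galois group is defined by rational linear equations. No nontrivial rational linear equation holds for $a$, so $W=\kk^k$. The powers $(v\cdot X)^n$ with $v\in\kk^k$ and $n\geq0$ span $\cc[X]$. Therefore $\LL=0$. \qed

\section{Symmetries of the Pressure: Proof of Theorem \ref{generic} for Cubes}\label{cubes}

In this section and the next, $d\geq2$, $\Lambda=\{1,\dots,r\}^d$, $V=V_r$, and \eqref{large} holds. In particular $r\geq2$.

For $I\subset\{1,\dots,d\}$ let $\Lambda_I=\{x\in\Lambda:\ x_i<r\text{ for all }i\in I\}$. A {\em pattern} is an element $u$ of the disjoint union of the sets $A^{\Lambda_I}$. For $u\in A^{\Lambda_I}$ we put
\[
\epsilon_u=(-1)^{|I|},\qquad n_u=q^{|\Lambda_I|},
\]
and we denote by $[u]\in V$ the class of the indicator function of $\{\omega:\omega|_{\Lambda_I}=u\}$. For $Y\subset A^\Lambda$ we put $[Y]=\sum_{w\in Y}[w]$.

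A box $B$ has $2d$ {\em faces}, namely the sets of its sites at which a given coordinate is minimal or maximal. The faces of $\Lambda$ are $F_i^-=\{x_i=1\}$ and $F_i^+=\{x_i=r\}$. A subset of $B$ is {\em full} if it meets every face of $B$. Let $\Pi_B$ be the orthogonal projection of $\rr^{A^B}$ onto the sum of the $H_S$ with $S\subset B$ not full, including $S=\emptyset$.

For a face $F$ of $\Lambda$, an {\em $F$-block} is a class of the equivalence relation ``$w$ and $w'$ agree outside $F$'' on $A^\Lambda$. A block has $b=q^{r^{d-1}}$ elements, and it determines its face. Each pattern $u\in A^{\Lambda_{\{i\}}}$ gives two blocks: an $F_i^+$-block, obtained by placing $u$ on $\Lambda_{\{i\}}$, and an $F_i^-$-block, obtained by placing it on $\Lambda_{\{i\}}+\e_i$. Both satisfy $[Y]=[u]$, and every block arises in this way.

The following three lemmas are proved in Section \ref{aux}.

\begin{lemma}[Exact Formula at Orders Two and Three]\label{kikuchi}
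For $m=2,3$ and all $f\in V$,
\[
\kappa_m(f)=\sum_u\epsilon_u\,n_u^{m-1}\la f,[u]\ra^m,
\]
where the sum runs over all patterns.
\end{lemma}

\begin{lemma}[Few Relations]\label{relations}
For every set $\Sigma$ of patterns, the space of linear relations among the vectors $[u]$, $u\in\Sigma$, has dimension $k(\Sigma)\leq|\Sigma|/5$. In particular the $[u]$ are nonzero and pairwise distinct.
\end{lemma}

\begin{lemma}[Recognition of Blocks]\label{blocks}
If $Y\subset A^\Lambda$ has $b$ elements and $\Pi_\Lambda1_Y=1_Y$, then $Y$ is a block.
\end{lemma}

We also use the following generalization of Kruskal's uniqueness theorem, stated here for three factors over $\rr$.

\begin{lp}[Lovitz and Petrov {\cite[Theorem 2]{LP}}]
Let $x_s=x_{s,1}\otimes x_{s,2}\otimes x_{s,3}$, $1\leq s\leq n$, be nonzero product tensors, $n\geq2$. For $\Sigma\subset\{1,\dots,n\}$ let $d_j^\Sigma=\dim{\rm span}\{x_{s,j}:s\in\Sigma\}$. Assume that
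\[
2|\Sigma|\leq d_1^\Sigma+d_2^\Sigma+d_3^\Sigma-2\qquad\text{whenever }|\Sigma|\geq2 .
\]
Then every expression of $\sum_sx_s$ as a sum of at most $n$ nonzero product tensors consists of the $x_s$, in some order.
\end{lp}

Let $L\in G(V)$. We must show that $L$ is a natural symmetry.

\step{First Step}{$L$ permutes the patterns}
Since $L$ is orthogonal and preserves $\kappa_2$ and $\kappa_3$, Lemma \ref{kikuchi} gives
\begin{equation}\label{tensors}
\sum_u\epsilon_un_u^{m-1}(L[u])^{\otimes m}=\sum_u\epsilon_un_u^{m-1}[u]^{\otimes m},\qquad m=2,3 .
\end{equation}
For the right-hand side with $m=3$, the hypothesis of Lovitz and Petrov reads $3k(\Sigma)+2\leq|\Sigma|$. This is clear if $k(\Sigma)=0$, and otherwise it follows from $|\Sigma|\geq5k(\Sigma)$. So there are a permutation $\pi$ of the patterns and real numbers $\lambda_u$ such that
\[
L[u]=\lambda_u[\pi u],\qquad\lambda_u^3=\frac{\epsilon_{\pi u}}{\epsilon_u}\Big(\frac{n_{\pi u}}{n_u}\Big)^2 .
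\]

The tensors $[u]^{\otimes2}$ are linearly independent. Indeed, suppose that $\sum_{u\in\Sigma}c_u[u]^{\otimes2}=0$ with $\Sigma\neq\emptyset$ and all $c_u\neq0$. Then for each $f\in V$ the vector $(c_u\la f,[u]\ra)_{u\in\Sigma}$ is a relation. These vectors form a space of dimension $|\Sigma|-k(\Sigma)$, so $|\Sigma|\leq2k(\Sigma)$, contrary to Lemma \ref{relations}.

The case $m=2$ of \eqref{tensors} now gives $\lambda_u^2=(\epsilon_{\pi u}/\epsilon_u)(n_{\pi u}/n_u)$. It follows that $\epsilon_{\pi u}=\epsilon_u$ and $\lambda_u^3=\lambda_u^4$. Thus $\lambda_u=1$ and $n_{\pi u}=n_u$. The number $|\Lambda_I|=r^{d-|I|}(r-1)^{|I|}$ determines $|I|$. Hence $L[u]=[\pi u]$, and $\pi$ preserves $|I|$. In particular $\pi$ permutes $A^\Lambda$.

\step{Second Step}{$\pi$ permutes the blocks}
Let $Y$ be a block, with $[Y]=[u]$ and $u\in A^{\Lambda_{\{i\}}}$. Then $[\pi Y]=L[Y]=[\pi u]$, and $\pi u$ is a pattern on some $\Lambda_{\{j\}}$. A full subset $S$ of $\Lambda$ has no translate in $\Lambda_{\{j\}}$, and no translate other than itself in $\Lambda$. Therefore $(1_{\pi Y})^S=[\pi Y]_S=[\pi u]_S=0$. By Lemma \ref{blocks}, $\pi Y$ is a block.

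\step{Third Step}{The symmetry of the lattice}
Each $w\in A^\Lambda$ lies in exactly one $F$-block for each face $F$. Its image is an $s_w(F)$-block containing $\pi w$, and this defines a permutation $s_w$ of the faces. Two distinct blocks through $w$ have intersection $\{w\}$ exactly when their faces are disjoint, that is, opposite. So $s_w$ maps opposite faces to opposite faces.

Write $w\to_iw'$ if $w_{x+\e_i}=w'_x$ for all $x\in\Lambda_{\{i\}}$. By Lemma \ref{relations}, two distinct blocks have the same class in $V$ only if they are the two blocks of one pattern, and their faces are then opposite. Thus $w\to_iw'$ holds if and only if the $F_i^-$-block $Y$ of $w$ and the $F_i^+$-block $Y'$ of $w'$ satisfy $[Y]=[Y']$. In that case $[\pi Y]=[\pi Y']$, so $s_{w'}(F_i^+)$ is opposite to $s_w(F_i^-)$. In other words $s_{w'}(F_i^+)=s_w(F_i^+)$.

Any element of $A^\Lambda$ can be reached from any other by $r$ steps of $\to_i$. Hence $s_w$ does not depend on $w$. A permutation of the faces which preserves opposite pairs is induced by a symmetry of the cube. After composing $L$ with a natural symmetry, we may assume that $s_w$ is the identity. Then $\pi$ is an automorphism of each of the finite directed graphs $(A^\Lambda,\to_i)$.

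\step{Last Step}{The permutation of the spins}
Fix $i$, and view $w\in A^\Lambda$ as the word $(w^1,\dots,w^r)$ of its slices orthogonal to $\e_i$. There is a $\to_i$-path of length $r-1$ from $w$ to $w'$ if and only if $w^r=(w')^1$. So two elements of $A^\Lambda$ have the same first slice if and only if both can be reached from a common element in exactly $r-1$ steps. This property is preserved by $\pi$, whence $(\pi w)^1=\theta_i(w^1)$ for some map $\theta_i$ on slices. The slice $w^j$ is the first slice of the endpoint of any path of length $j-1$ starting at $w$. Consequently
\begin{equation}\label{slices}
(\pi w)^j=\theta_i(w^j),\qquad1\leq j\leq r .
\end{equation}

By \eqref{slices}, the spin $(\pi w)_x$ is unaffected by a change of $w$ at a site $y$ with $y_i\neq x_i$. This holds for every $i$, so $(\pi w)_x=\vartheta_x(w_x)$ for some permutation $\vartheta_x$ of $A$. Since the same $\theta_i$ acts on all the slices, $\vartheta_{x+\e_i}=\vartheta_x$ whenever both sites are in $\Lambda$. Thus $\pi$ applies a single permutation of $A$ at all sites. The vectors $[w]$, $w\in A^\Lambda$, span $V$, so $L$ is a natural symmetry. Together with Theorem \ref{finite}(3), this proves Theorem \ref{generic}(b). \qed

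\section{Auxiliary Lemmas}\label{aux}

\subsection{The Exact Formula at Orders Two and Three}

\begin{proof}[Proof of Lemma \ref{kikuchi}]
For a box $B$ put $U_Bf=\sum_{\emptyset\neq S\subset B}f_S$. By \eqref{kappa2}, $\la f,[u]\ra=n_u^{-1}\,U_{\Lambda_I}f(u)$ for $u\in A^{\Lambda_I}$. The lemma is therefore equivalent to
\begin{equation}\label{alternating}
\kappa_m(f)=\sum_I(-1)^{|I|}\,\ee\big[(U_{\Lambda_I}f)^m\big],\qquad m=2,3 .
\end{equation}
For centred variables, the cumulants of orders two and three are moments. Hence $\kappa_m(f)$ is the sum of $\ee[f_{S_1}\cdots f_{S_m}]$ over the tuples $(S_1,\dots,S_m)$, taken modulo simultaneous translation.

In a nonzero term, each $S_j$ fits in a translate of $\Lambda$, and each site of $S=\bigcup_jS_j$ belongs to at least two of the $S_j$. Fix a direction $i$, and take two sites of $S$ at which the $i$-th coordinate is minimal and maximal respectively. Each of them lies in at least two of the at most three sets, so one set contains both. Thus the smallest box containing $S$ has side lengths $\ell_i\leq r$, counted in sites.

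The number of translates of $S$ contained in $\Lambda_I$ is then
\[
\prod_{i\notin I}(r+1-\ell_i)\prod_{i\in I}(r-\ell_i).
\]
The sum of these numbers with the signs $(-1)^{|I|}$ is $\prod_i\big((r+1-\ell_i)-(r-\ell_i)\big)=1$. So each nonzero term is counted exactly once on the right-hand side of \eqref{alternating}.
\end{proof}

\subsection{Relations among Patterns}

\begin{proof}[Proof of Lemma \ref{relations}]
Let $B=\Lambda_I$. The projection $\Pi_B$ commutes with permutations of $A$ applied independently at each site. These act transitively on $A^B$, so the matrix of $\Pi_B$ has constant diagonal. The range of $\Pi_B$ is the sum, over the faces $F$ of $B$, of the spaces of functions which do not depend on the spins in $F$. Each face has at least $(r-1)^{d-1}$ sites. By \eqref{large}, the diagonal entries are therefore equal to
\[
q^{-|B|}\,{\rm rank}\,\Pi_B\leq2d\,q^{-(r-1)^{d-1}}\leq\tfrac15 .
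\]
Put $\Sigma_I=\Sigma\cap A^{\Lambda_I}$, and let $R_I$ be the space of functions in the range of $\Pi_{\Lambda_I}$ which are supported on $\Sigma_I$. The $\Sigma_I\times\Sigma_I$ submatrix of $\Pi_{\Lambda_I}$ is positive semidefinite and acts as the identity on $R_I$. Taking its trace, we get $\dim R_I\leq|\Sigma_I|/5$.

A relation is a family of functions $g_I:A^{\Lambda_I}\to\rr$, supported on the sets $\Sigma_I$, whose sum is a trivial potential. List the sets $I$ in an order of nondecreasing cardinality, and suppose that $g_J=0$ for all $J$ preceding $I$. A full subset $S$ of $\Lambda_I$ has a translate in $\Lambda_J$ only if $J\subset I$, and it has no translate other than itself in $\Lambda_I$. Hence
\[
0=\Big(\sum_Jg_J\Big)_S=(g_I)^S,
\]
which means that $g_I\in R_I$. The space of relations thus has a filtration whose successive quotients embed in the spaces $R_I$. Its dimension is at most $\sum_I|\Sigma_I|/5=|\Sigma|/5$.
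\end{proof}

\subsection{Recognizing the Blocks}

\begin{proof}[Proof of Lemma \ref{blocks}]
For $D\subset\Lambda$, let $E_D$ be the operator which averages over the spins in $D$. It acts on $H_S$ as the identity if $S\cap D=\emptyset$, and as zero otherwise. Therefore
\[
\Pi_\Lambda=\Id-\prod_F(\Id-E_F),
\]
the product being over the faces of $\Lambda$. On expanding it, we obtain $\sum_FE_F$ and fewer than $4^d$ further terms $\pm E_D$, where $D$ is a union of at least two faces. Such a union has at least $r^{d-1}+(r-1)^{d-1}$ sites, so $0\leq E_D1_Y\leq b\,q^{-|D|}\leq q^{-(r-1)^{d-1}}$. By \eqref{large}, we have at every point of $A^\Lambda$
\begin{equation}\label{approx}
\Big|1_Y-\sum_FE_F1_Y\Big|\leq\eta:=4^dq^{-(r-1)^{d-1}}<\frac1{2d+1}.
\end{equation}
Take $w\in Y$. By \eqref{approx}, some face $F$ satisfies $E_F1_Y(w)\geq(1-\eta)/(2d)>\eta$. The function $E_F1_Y$ is constant on the $F$-block of $w$, and the other terms of the sum are nonnegative. Applying \eqref{approx} again, we see that this block is contained in $Y$. Both sets have $b$ elements, so they are equal.
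\end{proof}

\appendix

\section{Proof of Theorem \ref{generic} for Nearest-Neighbour Interactions}\label{nn}

We have an orthogonal decomposition $V_{\rm nn}=H\oplus K_1\oplus\dots\oplus K_d$, where each $K_i=H_{\{0,\e_i\}}$ is a copy of $H\otimes H$. Accordingly we write $f=(h;J_1,\dots,J_d)$. We identify $J\in H\otimes H$ with the operator on $H$ whose kernel, relative to the uniform measure, is $J$. The norm of $J$ is then its Hilbert--Schmidt norm. The reflection of the $i$-th axis replaces $J_i$ by its transpose $J_i^\top$. We write $J^{(i)}$ for the copy of $J$ in $K_i$.

\subsection{The Cubic Form}

For $h\in H$, let $M_h$ be the symmetric operator $g\mapsto hg-\ee[hg]$ on $H$. Note that $M_hg=M_gh$. Let $g_1,\dots,g_{q-1}$ be an orthonormal basis of $H$, and put $M_k=M_{g_k}$. The kernel of the identity is $\sum_kg_k(a)g_k(a')=q\delta_{aa'}-1$, and its square is $q(q-2)\delta_{aa'}+1$. With $c=q-2$, this gives
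\begin{equation}\label{identities}
\tr M_h=0,\qquad\sum_kM_kg_k=0,\qquad\|M_h\|^2=c\|h\|^2,\qquad\sum_kM_k^2=c\Id .
\end{equation}
Define
\begin{equation}\label{theta}
\Theta(J)=\sum_k\la M_kJ,JM_k\ra=q^{-2}\sum_{a,a'}(q\delta_{aa'}-1)J(a,a')^2 .
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{identities}, $\Theta(J)\leq c\|J\|^2$.

As in the proof of Lemma \ref{kikuchi}, three sites or bonds contribute to $\kappa_3$ only if they cover each point of their union at least twice. The lattice has no triangles, so the union is a single site or a single bond. Therefore $\kappa_3$ vanishes when two of its arguments lie in different spaces $K_i$. For $h,h',h''\in H$ and $J,J',J''$ in the same $K_i$,
\begin{equation}\label{cubic}
\begin{aligned}
\kappa_3(h,h',h'')&=\la M_hh',h''\ra,&\kappa_3(h,h',J)&=\la J,h\otimes h'+h'\otimes h\ra,\\
\kappa_3(h,J,J')&=\la M_hJ+JM_h,J'\ra,\quad&\kappa_3(J,J',J'')&=\ee[JJ'J''],
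\end{aligned}
\end{equation}
where the last product is the pointwise product of functions.

\subsection{Recognizing the External Fields}

Let $L\in G(V_{\rm nn})$. Define a symmetric operator $m_f$ on $V_{\rm nn}$ by $\la m_ff',f''\ra=\kappa_3(f,f',f'')$. Then $m_{Lf}=Lm_fL^{-1}$, so $L$ preserves both $\tr m_f$ and $Q(f)=\tr(m_f^2)$. Put $\bar J=\sum_i(J_i+J_i^\top)$. By \eqref{cubic}, the nonzero blocks of $m_f$ are the following.
\begin{itemize}
\item From $H$ to $H$: the operator $M_h+\bar J$. Its squared norm is
\[
c\|h\|^2+4\sum_i\la M_h,J_i\ra+\|\bar J\|^2 .
\]
\item From $H$ to $K_i$: the map $g_k\mapsto h\otimes g_k+g_k\otimes h+M_kJ_i+J_iM_k$. From $K_i$ to $H$: its adjoint. By \eqref{identities}, each of the two has squared norm
\[
2q\|h\|^2+4\la M_h,J_i\ra+2c\|J_i\|^2+2\Theta(J_i).
\]
\item From $K_i$ to $K_i$: the operator $M_h\otimes\Id+\Id\otimes M_h+\sum_{k,l}\la J_i,g_k\otimes g_l\ra M_k\otimes M_l$. The three summands are traceless and mutually orthogonal, and the squared norm is
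\[
2(q-1)c\|h\|^2+c^2\|J_i\|^2 .
\]
\end{itemize}
It follows that $\tr m_f=2\sum_i\tr J_i=2\la z,f\ra$, where $z=(0;\Id,\dots,\Id)$. Hence $Lz=z$, and $L$ preserves the two quadratic forms
\begin{align*}
Q(f)&=\big(c+d(2q^2-2q+4)\big)\|h\|^2+12\sum_i\la M_h,J_i\ra\\
&\qquad+\|\bar J\|^2+\sum_i\big((q^2-4)\|J_i\|^2+4\Theta(J_i)\big),\\
\kappa_3(z,f,f)&=2d\|h\|^2+4\sum_i\la M_h,J_i\ra+\sum_i\Theta(J_i).
\end{align*}
Note also that $\|\bar J\|^2\leq4d\sum_i\|J_i\|^2$.

If $q=2$, then $Q(f)=8d\|h\|^2+\|\bar J\|^2$, so $H$ is the top eigenspace of $Q$.

If $q\geq3$, consider the form $Q(f)-3\kappa_3(z,f,f)$, which has no mixed terms between $H$ and $H^\perp$. Its eigenvalue on $H$ is $c+d(2q^2-2q-2)$, and its eigenvalues on $H^\perp$ are at most $4d+q^2-4+c$. The difference between these two numbers is
\[
d(2q^2-2q-6)-(q^2-4)\geq q^2-2q-2>0 .
\]
So $H$ is again the top eigenspace of an invariant form.

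In all cases, $L$ preserves $H$ and $H^\perp$. For $h\in H$ we have $P(h)=\log\sum_ae^{h(a)}$. Since $Lh\approx h$ and both have mean zero, $\sum_ae^{(Lh)(a)}=\sum_ae^{h(a)}$ on $H$. Exponentials of distinct linear forms are linearly independent, so $L$ acts on $H$ by a permutation of $A$. After composing with a natural symmetry, we assume from now on that $L$ is the identity on $H$.

\subsection{Two Spin Values}

Let $A=\{-1,1\}$. The elements of $H^\perp$ are the interactions $f=\sum_iJ_i\omega_0\omega_{\e_i}$ with real $J_i$, and $\kappa_2(f)=\sum_iJ_i^2$. The only contributions to $\kappa_4(f)$ come from a bond taken four times and from the four sides of a unit square. Thus
\[
\kappa_4(f)=-2\sum_iJ_i^4+24\sum_{i<j}J_i^2J_j^2=12\kappa_2(f)^2-14\sum_iJ_i^4 .
\]
The maxima of $\sum_iJ_i^4$ on the unit sphere are the signed coordinate vectors, so $L$ acts on $H^\perp$ as a signed permutation. Since $Lz=z$, all the signs are positive. Hence $L$ is induced by a permutation of the axes.

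\subsection{Three or More Spin Values}

For $a\in A$ let $h_a=q1_{\{a\}}-1$. These vectors span $H$, and
\[
\|h_a\|^2=q-1,\qquad\la h_a,h_{a'}\ra=-1\ \ (a\neq a'),\qquad M_{h_a}=h_a\otimes h_a-\Id .
\]
Let $D_a$ be the compression of $m_{h_a}$ to $H^\perp$. It acts on each $K_i$ by $J\mapsto M_{h_a}J+JM_{h_a}$, and it commutes with $L$.

The top eigenspace of $D_a$ is spanned by the $d$ vectors $(h_a\otimes h_a)^{(i)}$, which are orthogonal and have the same norm. In the corresponding coordinates $x_i$, the cubic form on this eigenspace is $(\ee h_a^3)^2\sum_ix_i^3$, and $\ee h_a^3=(q-1)(q-2)\neq0$. The $d$ vectors are exactly the maxima of this form on the sphere containing them, so $L$ permutes them. The resulting permutation of the indices $i$ does not depend on $a$, because $\la(h_a\otimes h_a)^{(i)},(h_{a'}\otimes h_{a'})^{(j)}\ra$ is nonzero exactly when $i=j$. After permuting the axes, we may assume that $L$ fixes every $(h_a\otimes h_a)^{(i)}$. For $a'\neq a$,
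\[
(D_{a'}+2)(h_a\otimes h_a)=-(h_a\otimes h_{a'}+h_{a'}\otimes h_a).
\]
Hence $L$ fixes all the symmetric tensors in each $K_i$, and in particular each $\Id^{(i)}$.

Being orthogonal, $L$ then preserves the space of those $f\in H^\perp$ whose components $J_i$ are all antisymmetric. On this space it preserves the quadratic forms $\kappa_3(\Id^{(i)},f,f)=\Theta(J_i)$, and $\Theta(J_i)=-\|J_i\|^2$ by \eqref{theta}. It follows that $L$ preserves the antisymmetric part $\bigwedge^2H$ of each $K_i$.

In $\bigwedge^2H$, the top eigenspace of $D_a$ is $h_a\wedge H$. For $a\neq a'$, the spaces $h_a\wedge H$ and $h_{a'}\wedge H$ meet in the line spanned by $h_a\wedge h_{a'}$. So $L(h_a\wedge h_{a'})=\pm h_a\wedge h_{a'}$. For distinct $a,a',a''$, the scalar product of $h_a\wedge h_{a'}$ and $h_a\wedge h_{a''}$ is a positive multiple of $-(q-1)-1\neq0$, and therefore all these signs agree. Thus $L$ acts on each $K_i$ either as the identity or as the transposition. It is a product of reflections of the axes. Together with Theorem \ref{finite}(3), this proves Theorem \ref{generic}(a). \qed

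\end{document}
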